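\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage{cite}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\A}{\mathcal{A}}
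\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veca}{\mathbf a}
\newcommand{\vecb}{\mathbf b}
\newcommand{\vecc}{\mathbf c}
\newcommand{\vece}{\mathbf e}
\newcommand{\vecf}{\mathbf f}
\newcommand{\vecg}{\mathbf g}
\newcommand{\vecv}{\mathbf v}

\title{On Bourgain--Brezis inequalities in matrix-weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fractional integrals of vector fields that satisfy a cancellation condition, such as being divergence free. On every closed, translation and dilation invariant space of distributions without point masses, we show that the matrix-weighted Muckenhoupt--Wheeden inequality holds for $1\leq p<\frac n\alpha$, including the endpoint, with the sharp power $(1-\frac\alpha n)q$ of the $\A_{p,q}$ characteristic. This follows from a two-weight theorem. For scalar weights that theorem says that when $p<q$, every weak-type inequality for the Riesz potential implies the strong-type inequality on these spaces. We deduce sharp matrix-weighted Sobolev inequalities for the fractional gradient and for all elliptic canceling operators. We also extend the Meyers--Ziemer inequality to matrix weights.
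\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

This paper concerns weighted estimates for the fractional integral
\[
I_\alpha f(x)\coloneqq\int_{\rn}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad 0<\alpha<n,
\]
at and near the endpoint $p=1$, where they depend on the cancellation of $f$. We begin with what is known for general $f$. Let $p>1$ and $\frac1p-\frac1q=\frac\alpha n$. Muckenhoupt and Wheeden~\cite{MW} characterized the scalar weights for which $I_\alpha$ maps $L^p$ to $L^q$, and Lacey, Moen, P\'erez and Torres~\cite{LMPT} found the sharp dependence on the weight. For a $d\times d$ matrix weight $W$, the relevant quantity is
\begin{equation}\label{eq:Apq}
[W]_{\A_{p,q}}\coloneqq\sup_Q\bigg(\frac1{|Q|}\int_Q\bigg(\frac1{|Q|}\int_Q|W(x)W^{-1}(y)|_\op^{p'}\,dy\bigg)^{\frac q{p'}}dx\bigg)^{\frac1q},
\end{equation}
with the inner norm read as an essential supremum when $p=1$.

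Isralowitz and Moen~\cite{IM} proved the first matrix-weighted bounds for $I_\alpha$. Cruz-Uribe, Laukkarinen and Moen~\cite{CLM} improved them by extending the convex body domination of~\cite{NPTV} to fractional operators. They derived Sobolev inequalities for the gradient and the fractional gradient when $p>1$, and they raised the question of the best exponent. For Calder\'on--Zygmund operators the matrix exponent exceeds the scalar one~\cite{DPTV,JQWX}. For $I_\alpha$ it does not: Yang, Yuan and Zhang~\cite{YYZ} recently proved the sharp bounds
\begin{align}
\|WI_\alpha\vecf\|_{L^q}&\leq C[W]_{\A_{p,q}}^{(1-\frac\alpha n)\max\{p',q\}}\|W\vecf\|_{L^p},&&1<p<\tfrac n\alpha,\label{eq:YYZ1}\\
\|W\vecf\|_{L^{p^*}}&\leq C[W]_{\A_{p,p^*}}^{(1-\frac1n)p^*}\|WD\vecf\|_{L^p},&&1\leq p<n,\quad p^*=\tfrac{np}{n-p}.\label{eq:YYZ2}
\end{align}

Inequality~\eqref{eq:YYZ2} is better than what~\eqref{eq:YYZ1} gives in two ways: it holds at $p=1$, and its exponent does not involve $p'$. Both gains come from truncation. In the scalar case this is Maz'ya's method~\cite{Maz}, which turns a weak-type bound for $I_1$ into a strong-type Sobolev inequality. In~\cite{YYZ} the function $\vecf$ is composed with a function of the distance to a convex set. These arguments rest on the chain rule, so they do not apply to the fractional gradient, the symmetric gradient, or div-curl systems.

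\medskip

Without weights, it is known that the chain rule is not the reason for the endpoint inequality. Bourgain and Brezis~\cite{BB04,BB07} proved that
\begin{equation}\label{eq:BB}
\|I_\alpha F\|_{L^{\frac n{n-\alpha}}}\leq C\|F\|_{L^1}
\end{equation}
when $\alpha=1$ and $\Div F=0$. Van Schaftingen~\cite{VS} determined the elliptic differential operators that satisfy an $L^1$ Sobolev inequality, and Schikorra, Spector and Van Schaftingen~\cite{SSVS} treated the fractional gradient. Stolyarov~\cite{Sto} (see also~\cite{Sto2}) then showed that~\eqref{eq:BB}, in a sharper Besov--Lorentz form, holds on a closed, translation and dilation invariant space of distributions exactly when the space contains no point masses.

Much less is known with weights. De N\'apoli and Picon~\cite{DP} and Zhang~\cite{Zh} treated power weights, and some sufficient conditions for other pairs of weights are given in~\cite{DP,BCP}. For gradients and scalar weights there are endpoint inequalities with an arbitrary measure on the left and its maximal function on the right, due to Bortz, Moen, Olivo, P\'erez and Rela~\cite{BMOPR} and to Hu, Yang and Yuan~\cite{HYY}. To our knowledge, it was not known whether~\eqref{eq:BB} holds with scalar $\A_{1,q}$ weights, even for divergence-free fields.

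\subsection*{Main results}
We call a closed, translation and dilation invariant subspace $\X$ of $\Ss'(\rn,\R^m)$ \emph{canceling} if it contains no distribution $\veca\delta_0$ with $\veca\neq0$. We write $F\in\X^d$ if $F$ is a $d\times m$ matrix-valued function whose rows belong to $\X$. The model is a derivative matrix $D\vecf$, whose rows are curl free. Throughout, $T_\alpha$ is a fractional singular integral whose kernel is H\"older continuous in its second variable, for instance $I_\alpha$. Precise definitions are in Section~\ref{section:prelim}.

Our first theorem shows that both gains in~\eqref{eq:YYZ2} occur on every canceling subspace.

\begin{theorem}\label{thm:one}
Given $0<\alpha<n$ and $1\leq p<\frac n\alpha$, let $\frac1q=\frac1p-\frac\alpha n$. If $\X$ is canceling and $W\in\A_{p,q}$, then for all $F\in\X^d$ with $WF\in L^p$,
\begin{equation}\label{eq:one}
\|WT_\alpha F\|_{L^q}\leq C[W]_{\A_{p,q}}^{(1-\frac\alpha n)q}\|WF\|_{L^p}.
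\end{equation}
The constant $C$ is independent of $W$ and $F$. If $q\leq p'$, it is also independent of $d$.
\end{theorem}

When $p=1$, the bound is linear in $[W]_{\A_{1,q}}$. For $T_\alpha=I_\alpha$ the exponent is sharp on every $\X$ that contains a nonzero Schwartz function. If $q\geq p'$, then~\eqref{eq:one} agrees with~\eqref{eq:YYZ1} and needs no cancellation. If $q<p'$, then~\eqref{eq:one} holds for $I_\alpha$ on an invariant subspace if and only if the subspace is canceling. See Proposition~\ref{prop:sharp}.

\medskip

Theorem~\ref{thm:one} is a consequence of a two-weight inequality. Let $\mu$ be a Radon measure, $V$ a Borel $d\times d$ matrix function, and $W$ a matrix weight. Define
\[
\tau_Q(y)\coloneqq\frac{1}{(\ell(Q)+\dist(y,Q))^{n-\alpha}}\bigg(\int_Q|V(x)W^{-1}(y)|_\op^q\,d\mu(x)\bigg)^{\frac1q},
\qquad
\kappa\coloneqq\sup_Q\|\tau_Q\|_{L^{p'}}.
\]

\begin{theorem}\label{thm:two}
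Let $0<\alpha<n$ and $1\leq p<q<\infty$, and let $\X$ be canceling. If $\kappa<\infty$, then for all $F\in\X^d$ such that $I_\alpha(|F|_\op)<\infty$ $\mu$-almost everywhere,
\begin{equation}\label{eq:two}
\|VT_\alpha F\|_{L^q(\mu)}\leq C\kappa\|WF\|_{L^p}.
\end{equation}
The constant $C$ depends only on $n$, $\alpha$, $p$, $q$, $\X$ and $T_\alpha$.
\end{theorem}

No doubling or bump condition is assumed. When $p=1$ and $W\in\A_{1,1}$, the condition $\kappa<\infty$ is also necessary: see Proposition~\ref{prop:nec}. For scalar weights it is the condition of Gabidzashvili and Kokilashvili~\cite{GK} for the weak-type inequality. Thus, for $p<q$, the conclusion of the truncation method holds on every canceling subspace.

\begin{cor}\label{cor:weak}
Let $\alpha,p,q,\X$ be as in Theorem~\ref{thm:two}. Suppose that a Radon measure $\mu$ and a scalar weight $w$ satisfy $\|I_\alpha f\|_{L^{q,\infty}(\mu)}\leq B\|wf\|_{L^p}$ for all $f\geq0$. Then
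\[
\|T_\alpha F\|_{L^q(\mu)}\leq CB\|wF\|_{L^p}
\]
for all $F\in\X^1$ with $wF\in L^p$.
\end{cor}

The main step in the proof of these results is an inequality of Fefferman--Stein type. For $1\leq s<\infty$, define the maximal function
\[
\M^{V,\mu}_{\alpha,s}F(y)\coloneqq\sup_{Q\ni y}|Q|^{\frac\alpha n-1}\bigg(\int_Q|V(x)F(y)|_\op^s\,d\mu(x)\bigg)^{\frac1s}.
\]

\begin{theorem}\label{thm:FS}
Let $0<\alpha<n$ and $1<s<\infty$, and let $\X$ be canceling. For all $\mu$ and $V$ as above, and all $F\in\X^d$ such that $I_\alpha(|F|_\op)<\infty$ $\mu$-almost everywhere,
\[
\|VT_\alpha F\|_{L^s(\mu)}\leq C\int_\rn\M^{V,\mu}_{\alpha,s}F(y)\,dy.
\]
The constant $C$ depends only on $n$, $\alpha$, $s$, $\X$ and $T_\alpha$.
\end{theorem}

The proof uses an idea of Ayoush, Stolyarov and Wojciechowski~\cite{ASW,Sto}: the $L^1$ norm of a mollification of $F$ increases as the scale decreases, and its increments can absorb error terms. We measure the mollifications in seminorms that depend on position and scale, chosen so that this monotonicity survives. The argument in~\cite{Sto} goes on to use compactness and the structure of rank-one measures. We replace that part with a linear estimate that holds in every seminorm. It is related to the way Bousquet and Van Schaftingen~\cite{BVS} correct test functions in their Hardy inequalities. We do not pursue Lorentz refinements such as those in~\cite{Sto,HYY}.

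\medskip

As an application we get Sobolev inequalities. Let $\bA(D)=\sum_{|\beta|=k}A_\beta\partial^\beta$, where $A_\beta\in\R^{m\times l}$. This operator is \emph{elliptic} if $\bA(\xi)$ is injective for $\xi\neq0$, and \emph{canceling} if $\bigcap_{\xi\neq0}\bA(\xi)\R^l=\{0\}$. We apply it to $d\times l$ matrix functions row by row.

\begin{theorem}\label{thm:sob}
Let $n\geq2$.
\begin{enumerate}
\item Let $\bA(D)$ be elliptic and canceling of order $k$, let $|\beta|=k-1$, and let $1\leq p<n$. If $W\in\A_{p,p^*}$, then for all $U\in C_c^\infty(\rn,\R^{d\times l})$,
\[
\|W\partial^\beta U\|_{L^{p^*}}\leq C[W]_{\A_{p,p^*}}^{(1-\frac1n)p^*}\|W\bA(D)U\|_{L^p}.
\]
\item Let $0<\alpha<1$, $1\leq p<\frac n\alpha$ and $\frac1q=\frac1p-\frac\alpha n$. If $W\in\A_{p,q}$, then for all $\vecf\in C_c^\infty(\rn,\R^d)$, the fractional derivative matrix $D^\alpha\vecf$ satisfies
\[
\|W\vecf\|_{L^q}\leq C[W]_{\A_{p,q}}^{(1-\frac\alpha n)q}\|WD^\alpha\vecf\|_{L^p}.
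\]
\end{enumerate}
In both cases the exponent is sharp.
\end{theorem}

For the gradient, part (1) is~\eqref{eq:YYZ2}, now with a constant independent of $d$ when $p^*\leq p'$. Part (2) extends~\cite[Theorem~5.2]{CLM} to $p=1$ and gives its best exponent.

\medskip

Theorem~\ref{thm:FS} is false when $s=1$. However, the inequality of Meyers and Ziemer~\cite{MZ}, in the form
\[
\int_\rn|f|\,d\mu\leq C\int_\rn|\nabla f(y)|\sup_{Q\ni y}\frac{\mu(Q)}{\ell(Q)^{n-1}}\,dy
\]
(see~\cite{BMOPR}, and~\cite{MPW} for local versions), shows that the scalar Sobolev inequality reaches this limit. Our last theorem is the matrix version.

\begin{theorem}\label{thm:MZ}
Let $n\geq2$. For all $\mu$ and $V$ as above and all $\vecf\in C_c^\infty(\rn,\R^d)$,
\[
\int_\rn|V\vecf|\,d\mu\leq C(n)\,d\int_\rn\M^{V,\mu}_{1,1}(D\vecf)(y)\,dy.
\]
For large $d$, the best constant in this inequality is at least $c(n)\log d$.
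\end{theorem}

We do not know the exact growth in $d$. By duality, Theorem~\ref{thm:MZ} gives a convex body domination for the divergence equation in which the sparse sum of~\cite{CLM} is replaced by a convex hull: see Corollary~\ref{cor:div}.

\subsection*{Organization}
Section~\ref{section:prelim} contains definitions and elementary lemmas. In Section~\ref{section:FS} we prove Theorem~\ref{thm:FS}; the central estimate is Proposition~\ref{prop:sum}. In Section~\ref{section:weighted} we deduce Theorem~\ref{thm:two}, then Theorem~\ref{thm:one}, and we discuss sharpness. In Section~\ref{section:sobolev} we prove Theorems~\ref{thm:sob} and~\ref{thm:MZ}.

\section{Preliminaries}
\label{section:prelim}

We write $|\vecv|$ for the Euclidean norm of a vector, and $|A|_\op$ and $A^*$ for the operator norm and transpose of a matrix. The $L^p$ norm of a matrix function $F$ is that of $|F|_\op$. If no measure is indicated, it is Lebesgue measure on $\rn$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ depends only on the parameters allowed in the statement being proved.

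\subsection*{Dyadic cubes}
Cubes have sides parallel to the axes and are half-open unless we say otherwise. The side length of $Q$ is $\ell(Q)$, and $\lambda Q$ is the concentric cube with side length $\lambda\ell(Q)$. The function $\M^{V,\mu}_{\alpha,s}F$ does not change if it is defined with open cubes. We will use a consequence of the three lattice theorem~\cite[Theorem~3.1]{LN}: there are $3^n$ dyadic lattices such that each cube $Q$ lies in a cube $Q'$ from one of them with $\ell(Q')\lesssim\ell(Q)$.

\subsection*{Matrix weights}
A matrix weight is a measurable function on $\rn$ whose values are, almost everywhere, symmetric positive definite $d\times d$ matrices. We write $W\in\A_{p,q}$ if~\eqref{eq:Apq} is finite. Let $[W]'_{\A_{p,q}}$ denote the quantity~\eqref{eq:Apq} with the two norms taken in the opposite order, first $L^q$ in $x$ and then $L^{p'}$ in $y$. Then
\begin{equation}\label{eq:order}
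[W]'_{\A_{p,q}}\leq C(d,p,q)[W]_{\A_{p,q}},\qquad\text{and we may take }C=1\text{ if }q\leq p'.
\end{equation}
For $q\leq p'$ this is Minkowski's inequality. For $p>1$ we have $[W]'_{\A_{p,q}}=[W^{-1}]_{\A_{q',p'}}$, and~\eqref{eq:order} is the duality of these classes; see~\cite{IM} or~\cite[Section~2]{CLM}.

\begin{lemma}\label{lem:RD}
Let $\alpha,p,q$ be as in Theorem~\ref{thm:one}, let $W\in\A_{p,q}$, and let $\varepsilon=(2[W]_{\A_{p,q}})^{-q}$. For every invertible matrix $A$ and every cube $Q$,
\[
\int_Q|W(x)A|_\op^q\,dx\leq(1-\varepsilon)\int_{2Q}|W(x)A|_\op^q\,dx<\infty.
\]
\end{lemma}

\begin{proof}
Let $w=|WA|_\op$. Since $w(x)/w(y)\leq|W(x)W^{-1}(y)|_\op$ and $\frac1q+\frac1{p'}=1-\frac\alpha n$, we have
\[
\|w\|_{L^q(2Q)}\|w^{-1}\|_{L^{p'}(2Q)}\leq[W]_{\A_{p,q}}|2Q|^{1-\frac\alpha n}.
\]
Both factors on the left are positive, hence finite. By H\"older's inequality,
\[
\tfrac12|2Q|^{1-\frac\alpha n}\leq|2Q\setminus Q|^{1-\frac\alpha n}\leq\|w\|_{L^q(2Q\setminus Q)}\|w^{-1}\|_{L^{p'}(2Q)}.
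\]
Together these give $\int_{2Q\setminus Q}w^q\geq\varepsilon\int_{2Q}w^q$.
\end{proof}

\subsection*{Canceling subspaces}
We work in the setting of~\cite{Sto}.

\begin{defn}
An invariant subspace is a weak-$*$ closed linear subspace $\X$ of $\Ss'(\rn,\R^m)$ that is invariant under translations and positive dilations. It is canceling if $\veca\delta_0\notin\X$ for all $\veca\in\R^m\setminus\{0\}$. We denote by $\X^d$ the set of functions $F\colon\rn\to\R^{d\times m}$ such that $(1+|y|)^{-n}|F(y)|_\op$ is integrable and each row of $F$ belongs to $\X$.
\end{defn}

For example, let $\mathbb L(D)$ be a homogeneous differential operator with constant coefficients. Its kernel in $\Ss'$ is an invariant subspace. Taking Fourier transforms, we see that it is canceling if and only if $\bigcap_{\xi\neq0}\ker\mathbb L(\xi)=\{0\}$. When $n\geq2$, this holds for both $\Div$ and $\curl$. We will use cancellation only through the following lemma.

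\begin{lemma}\label{lem:Psi}
If $\X$ is canceling, there is a Schwartz function $\Psi\colon\rn\to\R^{m\times m}$ such that $\Psi(0)$ is the identity matrix and, for all $d$, $F\in\X^d$, $z\in\rn$ and $r>0$,
\[
\int_\rn F(y)\Psi\Big(\frac{y-z}r\Big)\,dy=0.
\]
\end{lemma}

\begin{proof}
Let $\X^\perp\subset\Ss(\rn,\R^m)$ be the annihilator of $\X$. Suppose that $\veca$ is orthogonal to the subspace $\{\psi(0):\psi\in\X^\perp\}$ of $\R^m$. Then $\veca\delta_0$ annihilates $\X^\perp$, so it belongs to $\X$ by the Hahn--Banach theorem, and $\veca=0$. Hence there are $\psi_i\in\X^\perp$ with $\psi_i(0)=\vece_i$, $1\leq i\leq m$. Take these as the columns of $\Psi$ and use the invariance of $\X$.
\end{proof}

\subsection*{Fractional singular integrals}
We consider operators
\[
T_\alpha f(x)=\int_\rn K(x,y)f(y)\,dy,
\]
where $K$ is a real Borel function and, for some $C_0>0$ and $0<\gamma\leq1$,
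\begin{equation}\label{eq:kernel}
|K(x,y)|\leq\frac{C_0}{|x-y|^{n-\alpha}},\qquad
|K(x,y)-K(x,y')|\leq\frac{C_0|y-y'|^\gamma}{|x-y|^{n-\alpha+\gamma}}
\end{equation}
whenever $x\neq y$ and $|y-y'|\leq\frac12|x-y|$. The operator acts on matrix functions entrywise, and $T_\alpha F(x)$ is defined at every point where $I_\alpha(|F|_\op)(x)<\infty$.

\section{The Fefferman--Stein inequality}
\label{section:FS}

In this section we prove Theorem~\ref{thm:FS}. Fix $\alpha$, $s$, $\X$, $\mu$, $V$ and $F$ as in its statement, and write $\M=\M^{V,\mu}_{\alpha,s}$. We may assume that
\[
M\coloneqq\int_\rn\M F(y)\,dy<\infty.
\]
By restricting $\mu$ to the sets $\{x:|x|+|V(x)|_\op\leq N\}$ and using monotone convergence, we may also assume that $V\in L^s(\mu)$.

\subsection*{The monotonicity argument}
For $k\in\Z$, let $r_k=4^{-k}$, let $\Q_k$ be the partition of $\rn$ into the cubes $r_k(z+[0,1)^n)$, $z\in\Z^n$, and let $B_k(x)=x+[-4r_k,4r_k]^n$. For $A\in\R^{d\times m}$, define
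\[
\rho_{k,x}(A)\coloneqq\sup\big\{|Q|^{\frac\alpha n-1}\|VA\|_{L^s(Q,\mu)}:Q\text{ is an open cube containing }B_k(x)\big\}.
\]
This is a finite seminorm in $A$, and it is lower semicontinuous in $(x,A)$.

\begin{lemma}\label{lem:rho}
These seminorms have the following properties:
\begin{enumerate}
\item $\rho_{k,x}(AH)\leq\rho_{k,x}(A)|H|_\op$ for $H\in\R^{m\times m}$;
\item $\rho_{i,x}\leq\rho_{j,y}$ if $B_j(y)\subset B_i(x)$, and $\rho_{k,x}(F(y))\leq\M F(y)$ if $y\in B_k(x)$;
\item $\rho_{i,x}\leq(1+|x-y|/r_i)^n\rho_{j,y}$ for all $x,y\in\rn$ and $j\geq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two are immediate from the definition. For the third, let $Q\supset B_i(x)$ be an open cube. The concentric open cube $Q'$ with side length $\ell(Q)+2|x-y|$ contains both $Q$ and $B_j(y)$, and $|Q'|\leq(1+|x-y|/r_i)^n|Q|$.
\end{proof}

We now choose mollifiers whose supports are nested in the same way as the cubes $B_k(x)$. Fix an even, nonnegative $\theta\in C^\infty_c(\rn)$ that has integral $1$, is supported in $[-3,3]^n$, and is positive on $[-2,2]^n$. Let $\theta_k=r_k^{-n}\theta(\cdot/r_k)$, and for $i<j$ let
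\[
\theta_{i,j}\coloneqq\theta_i*\theta_{i+1}*\dots*\theta_{j-1},\qquad\eta_k\coloneqq\theta_k*\theta_{k+1}*\cdots.
\]
Thus $\eta_k$ is the density of $\sum_{j\geq k}r_jX_j$, where the $X_j$ are independent random vectors with density $\theta$. It is smooth and supported in $B_k(0)$, and $\eta_i=\theta_{i,j}*\eta_j$. Since $3(r_i+\dots+r_{j-1})=4(r_i-r_j)$,
\begin{equation}\label{eq:nest}
\theta_{i,j}(x-y)\neq0\quad\text{implies}\quad B_j(y)\subset B_i(x).
\end{equation}
Moreover, $\theta_{i,j}$ is the convolution of $\theta_i$ with a probability measure on $[-r_i,r_i]^n$. Therefore, uniformly in $i<j$,
\begin{equation}\label{eq:theta}
\theta_{i,j}+r_i|\nabla\theta_{i,j}|\lesssim r_i^{-n}\ \text{ on }\rn,\qquad\theta_{i,j}\gtrsim r_i^{-n}\ \text{ on }[-r_i,r_i]^n.
\end{equation}

Define
\[
F_k\coloneqq\eta_k*F,\qquad u_k(x)\coloneqq\rho_{k,x}(F_k(x)),\qquad e_{i,j}\coloneqq\theta_{i,j}*u_j-u_i.
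\]
For a function $u$ and a set $E$ we write $u(E)=\int_Eu\,dx$. Finally, let
\[
M_k\coloneqq u_k(\rn),\qquad a_k\coloneqq\bigg(\sum_{Q\in\Q_k}u_k(Q)^s\bigg)^{\frac1s}\leq M_k.
\]

\begin{lemma}\label{lem:mono}
If $i<j$, then $e_{i,j}\geq0$, $M_i\leq M_j\leq M$, and $e_{i,j}(\rn)=M_j-M_i$. Furthermore,
\begin{equation}\label{eq:local}
u_j(Q)\lesssim u_i(Q)+e_{i,j}(Q),\qquad Q\in\Q_i,
\end{equation}
and
\begin{equation}\label{eq:coarse}
\bigg(\sum_{Q\in\Q_i}u_j(Q)^s\bigg)^{\frac1s}\lesssim a_i+M_j-M_i.
\end{equation}
\end{lemma}

\begin{proof}
We have $F_i=\theta_{i,j}*F_j$. By the triangle inequality, \eqref{eq:nest}, and Lemma~\ref{lem:rho}(2),
\[
u_i(x)\leq\int_\rn\theta_{i,j}(x-y)\rho_{i,x}(F_j(y))\,dy\leq\theta_{i,j}*u_j(x).
\]
In the same way, $u_j\leq\eta_j*\M F$. The first assertions follow by integration. If $Q\in\Q_i$, then by~\eqref{eq:theta},
\[
u_j(Q)\lesssim\int_Q\int_Q\theta_{i,j}(x-y)u_j(y)\,dy\,dx\leq u_i(Q)+e_{i,j}(Q).
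\]
This is~\eqref{eq:local}. To get~\eqref{eq:coarse}, take $\ell^s$ norms and bound the $\ell^s$ norm of the last term by its $\ell^1$ norm.
\end{proof}

Since the sequence $M_k$ is nondecreasing and takes values in $[0,M]$, for every integer $L\geq0$ we have
\begin{equation}\label{eq:tele}
\sum_{k\in\Z}(M_{k+L}-M_k)\leq LM.
\end{equation}

\subsection*{Estimates from cancellation}
The next lemma controls the mass of $u_i$ on a cube by the mass of $u_j$ away from any chosen point of that cube. Let $\omega(t)=\min\{t,t^{-n-1}\}$.

\begin{lemma}\label{lem:hole}
If $i<j$ and $z\in Q\in\Q_i$, then
\[
u_i(Q)\lesssim\int_\rn\omega\Big(\frac{|y-z|}{r_i}\Big)u_j(y)\,dy.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the identity in Lemma~\ref{lem:Psi} also holds with $F_j$ in place of $F$. Hence, for $x\in Q$,
\[
F_i(x)=\int_\rn F_j(y)H(y)\,dy,\qquad H(y)\coloneqq\theta_{i,j}(x-y)\Psi(0)-\theta_{i,j}(x-z)\Psi\Big(\frac{y-z}{r_i}\Big).
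\]
Let $t=|y-z|/r_i$. We have $H(z)=0$, so~\eqref{eq:theta} gives $|H(y)|_\op\lesssim r_i^{-n}t$. The first term of $H$ vanishes for $t>5\sqrt n$, and the second decays rapidly. Therefore,
\[
|H(y)|_\op\lesssim r_i^{-n}\min\{t,t^{-2n-1}\}.
\]
Since $|x-y|/r_i\leq\sqrt n+t$, parts (1) and (3) of Lemma~\ref{lem:rho} yield
\[
u_i(x)\lesssim\int_\rn(1+t)^n|H(y)|_\op u_j(y)\,dy\lesssim r_i^{-n}\int_\rn\omega(t)u_j(y)\,dy.
\]
Now integrate over $x\in Q$.
\end{proof}

The functions $\omega(|y-z|/r_i)$ have bounded sum in $i$. By averaging Lemma~\ref{lem:hole} over many scales, we can therefore show that $u_j$ does not concentrate at a point unless the masses $M_k$ grow.

\begin{prop}\label{prop:sum}
We have $\sum_{k\in\Z}a_k\lesssim M$.
\end{prop}

\begin{proof}
Let $L$ be a positive integer to be chosen below. Until then, all constants are independent of $L$. Fix $k$ and let $j=k+L$. For $Q\in\Q_k$, define
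\[
U_Q\coloneqq\sum_{P\in\Q_k}\Big(1+\frac{\dist(P,Q)}{r_k}\Big)^{-n-1}u_j(P),\qquad G_Q\coloneqq\sum_{i=k}^{j-1}e_{i,j}(Q).
\]
By Young's inequality on $\Z^n$ and Lemma~\ref{lem:mono},
\begin{equation}\label{eq:UG}
\|U\|_{\ell^s}\lesssim a_k+M_j-M_k,\qquad\|G\|_{\ell^s}\leq\|G\|_{\ell^1}\leq L(M_j-M_k).
\end{equation}

Let $R\in\Q_j$ be contained in $Q\in\Q_k$, and fix $z\in R$. For $k\leq i<j$, apply~\eqref{eq:local} and Lemma~\ref{lem:hole} to the cube of $\Q_i$ that contains $R$. This gives
\[
u_j(R)\lesssim\int_\rn\omega\Big(\frac{|y-z|}{r_i}\Big)u_j(y)\,dy+e_{i,j}(Q).
\]
By summing geometric series, we have
\[
\sum_{i\geq k}\omega\Big(\frac{|y-z|}{r_i}\Big)\lesssim\Big(1+\frac{|y-z|}{r_k}\Big)^{-n-1}.
\]
If we add the $L$ estimates for $u_j(R)$, we therefore get $L\,u_j(R)\lesssim U_Q+G_Q$. Since $u_j(Q)\leq U_Q$, it follows that
\[
\sum_{\substack{R\in\Q_j\\R\subset Q}}u_j(R)^s\leq u_j(Q)\max_{\substack{R\in\Q_j\\R\subset Q}}u_j(R)^{s-1}\lesssim L^{1-s}(U_Q+G_Q)^s.
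\]
We sum over $Q$ and use~\eqref{eq:UG} to obtain
\[
a_{k+L}\leq C_1L^{-\frac1{s'}}\big(a_k+L(M_{k+L}-M_k)\big),
\]
where $C_1$ depends only on $n$, $s$ and $\Psi$. Since $s>1$, we can fix $L$ so that $C_1L^{-1/s'}\leq\frac12$. Then, by~\eqref{eq:tele} and the bound $a_k\leq M$, for every $N$,
\[
\sum_{|k|\leq N}a_k\leq LM+\sum_{|k|\leq N}a_{k+L}\leq LM+\frac12\sum_{|k|\leq N}a_k+\frac{L^2}2M.
\]
Hence $\sum_{|k|\leq N}a_k\leq(2L+L^2)M$, and we let $N\to\infty$.
\end{proof}

\subsection*{Bounds for fractional operators}
It remains to compare each scale of $T_\alpha$ with $a_k$.

\begin{proof}[Proof of Theorem~\ref{thm:FS}]
Let $\chi$ be a smooth function that is supported in $\{|x|\leq1\}$ and equals $1$ on $\{|x|\leq\frac12\}$. Let $\zeta_k=\chi(\cdot/r_k)-\chi(\cdot/r_{k+1})$, and let $T^k$ be the operator with kernel $K(x,y)\zeta_k(x-y)$. Then $T_\alpha F=\sum_kT^kF$ wherever $I_\alpha(|F|_\op)<\infty$.

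Fix $x\in Q\in\Q_k$ and let $\varphi(y)=K(x,y)\zeta_k(x-y)$. This function is supported where $r_k/8\leq|x-y|\leq r_k$. By~\eqref{eq:kernel}, for all $y,y'\in\rn$,
\[
|\varphi(y)|\lesssim r_k^{\alpha-n},\qquad|\varphi(y)-\varphi(y')|\lesssim r_k^{\alpha-n}\big(|y-y'|/r_k\big)^\gamma.
\]
Let $\varphi_k=\varphi$, and let $\varphi_j=\varphi-\theta_{j-1}*\varphi$ for $j>k$. These functions vanish outside the closure of $9Q$, and $|\varphi_j|\lesssim r_k^{\alpha-n}4^{-(j-k)\gamma}$. Since $\theta$ is even, $\int\varphi_jF_j=\int\varphi F_j-\int\varphi F_{j-1}$ for $j>k$. Also, $\int\varphi F_j\to\int\varphi F$ as $j\to\infty$. Thus $T^kF(x)=\sum_{j\geq k}\int\varphi_jF_j$, and so
\[
|V(x)T^kF(x)|_\op\lesssim r_k^{\alpha-n}\sum_{j\geq k}4^{-(j-k)\gamma}\int_{9Q}|V(x)F_j(y)|_\op\,dy.
\]
If $y\in9Q$ and $j\geq k$, then the interior of $18Q$ contains both $Q$ and $B_j(y)$. Therefore $r_k^{\alpha-n}\|VF_j(y)\|_{L^s(Q,\mu)}\lesssim u_j(y)$, and by Minkowski's inequality,
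\[
\|VT^kF\|_{L^s(Q,\mu)}\lesssim\sum_{j\geq k}4^{-(j-k)\gamma}u_j(9Q).
\]
We take the $\ell^s$ norm over $Q\in\Q_k$ and apply~\eqref{eq:coarse} to get
\[
\|VT^kF\|_{L^s(\mu)}\lesssim a_k+\sum_{i\geq1}4^{-i\gamma}(M_{k+i}-M_k).
\]
Finally, by Proposition~\ref{prop:sum} and~\eqref{eq:tele},
\[
\|VT_\alpha F\|_{L^s(\mu)}\leq\sum_{k\in\Z}\|VT^kF\|_{L^s(\mu)}\lesssim M+\sum_{i\geq1}i\,4^{-i\gamma}M\lesssim M.
\]
None of the constants depends on $d$, $V$ or $\mu$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:FS} fails when $s=1$. Let $n\geq2$, $\alpha=d=1$ and $V=1$, and let $\mu$ be surface measure on $\{x_1=0,\,|x|\leq1\}$. Then $\M^{V,\mu}_{1,1}F\lesssim|F|$. Let $f_\varepsilon(x)=\phi(x)h(x_1/\varepsilon)$, where $\phi\in C_c^\infty(\rn)$ is nonnegative and equals $1$ for $|x|\leq2$, and $h$ increases smoothly from $0$ to $1$ on $[-1,1]$. The norms $\|\nabla f_\varepsilon\|_{L^1}$ are bounded, but $I_1(\partial_1f_\varepsilon)\geq c\log\frac1\varepsilon-C$ on $\supp\mu$.
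\end{remark}

\section{Weighted bounds on canceling subspaces}
\label{section:weighted}

\subsection*{Two-weight norm inequalities}
We pass from Theorem~\ref{thm:FS} to Theorem~\ref{thm:two} by duality. For this we need to bound a variant of the Christ--Goldberg maximal operator~\cite{CG}. We do so with the argument of Christ and Kiselev~\cite{CK}, which uses the gap between $p$ and $q$. The chain-packing method of~\cite{YYZ} uses the same gap.

\begin{lemma}\label{lem:CK}
Let $\alpha,p,q$ be as in Theorem~\ref{thm:two}. Fix $t$ with $q'<t<p'$, and let $\frac1s=\frac1q+\frac1t$. If $g\geq0$ and $\|g\|_{L^t(\mu)}\leq1$, then the function
\[
Ng(y)\coloneqq\sup_{Q\ni y}|Q|^{\frac\alpha n-1}\bigg(\int_Q|V(x)W^{-1}(y)|_\op^s\,g(x)^s\,d\mu(x)\bigg)^{\frac1s}
\]
satisfies $\|Ng\|_{L^{p'}}\leq C(n,\alpha,p,t)\kappa$.
\end{lemma}

\begin{proof}
Note that $s>1$. By the three lattice theorem and monotone convergence, we may restrict the supremum to a finite family $\mathcal F$ in one dyadic lattice. Let $\mathcal P$ consist of the cubes of this lattice that have the smallest side length occurring in $\mathcal F$ and are contained in some cube of $\mathcal F$. Order $\mathcal P$ so that, for each $Q\in\mathcal F$, the cubes contained in $Q$ are consecutive. In this order, choose adjacent, possibly empty, half-open intervals $J_P\subset[0,1)$ with $|J_P|=\int_Pg^t\,d\mu$. For $Q\in\mathcal F$, the set $J_Q=\bigcup_{P\subset Q}J_P$ is then an interval.

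Let $J\subset[0,1)$ be a dyadic interval contained in some $J_Q$. The cubes $Q\in\mathcal F$ with $J\subset J_Q$ are nested; let $Q(J)$ be the smallest of them. Define
\[
\chi_J\coloneqq\sum_{P\in\mathcal P:\,|J_P|>0}\frac{|J\cap J_P|}{|J_P|}\one_P.
\]
Then $0\leq\chi_J\leq\one_{Q(J)}$ and $\int\chi_Jg^t\,d\mu=|J|$.

Now fix $y\in Q\in\mathcal F$, and let $h(x)=|V(x)W^{-1}(y)|_\op$. Let $\mathcal J$ be the family of maximal dyadic intervals contained in $J_Q$. They partition $J_Q$ up to a null set, and there are at most two of each length. Hence $g^s\one_Q=\sum_{J\in\mathcal J}g^s\chi_J$ $\mu$-almost everywhere. By H\"older's inequality,
\[
\bigg(\int_Qh^sg^s\,d\mu\bigg)^{\frac1s}\leq\sum_{J\in\mathcal J}\bigg(\int h^sg^s\chi_J\,d\mu\bigg)^{\frac1s}\leq\sum_{J\in\mathcal J}|J|^{\frac1t}\|h\|_{L^q(Q(J),\mu)}.
\]
Since $Q(J)\subset Q$ and $y\in Q$, we have $\ell(Q(J))+\dist(y,Q(J))\lesssim\ell(Q)$. Therefore,
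\[
Ng(y)\lesssim\sum_{i\geq0}2^{-\frac it}\max_{|J|=2^{-i}}\tau_{Q(J)}(y),
\]
where the maximum is over the at most $2^i$ intervals of this length for which $Q(J)$ is defined. The $L^{p'}$ norm of the maximum is at most $2^{i/p'}\kappa$, and the resulting series converges because $t<p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $p<q$, we can choose $t$ and $s>1$ as in Lemma~\ref{lem:CK}. Let $g\geq0$ be a Borel function with $\|g\|_{L^t(\mu)}\leq1$. Then $\M^{gV,\mu}_{\alpha,s}F\leq|WF|_\op\,Ng$ almost everywhere. By Theorem~\ref{thm:FS}, H\"older's inequality and Lemma~\ref{lem:CK},
\[
\|gVT_\alpha F\|_{L^s(\mu)}\lesssim\|Ng\|_{L^{p'}}\|WF\|_{L^p}\lesssim\kappa\|WF\|_{L^p}.
\]
The supremum of the left-hand side over $g$ is $\|VT_\alpha F\|_{L^q(\mu)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
If $f\geq0$ and $x\in Q$, then
\[
I_\alpha f(x)\gtrsim\int_\rn(\ell(Q)+\dist(y,Q))^{\alpha-n}f(y)\,dy.
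\]
Take $V=1$ and $W=w$. The weak-type inequality gives $\int\tau_Q\,wf\,dy\lesssim B\|wf\|_{L^p}$, and so $\kappa\lesssim B$. It also shows that $I_\alpha(|F|)<\infty$ $\mu$-almost everywhere. Now apply Theorem~\ref{thm:two}.
\end{proof}

At the endpoint, Theorem~\ref{thm:two} has the following converse.

\begin{prop}\label{prop:nec}
Let $p=1<q<\infty$ and $W\in\A_{1,1}$, and let $\X$ be an invariant subspace that contains a nonzero Schwartz function. If $\|VI_\alpha F\|_{L^q(\mu)}\leq B\|WF\|_{L^1}$ for all Schwartz functions $F\in\X^d$, then $\kappa\lesssim d\,B[W]_{\A_{1,1}}$.
\end{prop}

\begin{proof}
Let $\varphi\in\X$ be a nonzero Schwartz function. Then $I_\alpha\varphi$ is continuous and not identically zero. After a translation and a dilation, we may assume that $|I_\alpha\varphi|\gtrsim1$ on $[-1,1]^n$. Given a cube $Q$ with center $z$ and $\vecv\in\R^d$, apply the hypothesis to $F(x)=\vecv\,\varphi((x-z)/\ell(Q))^*$. For almost every $y\in Q$ and all $\vecv$, we get
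\[
|Q|^{\frac\alpha n}\|V\vecv\|_{L^q(Q,\mu)}\lesssim B\sum_{j\geq0}2^{-j(n+1)}\int_{2^jQ}|W\vecv|\,dx\lesssim B[W]_{\A_{1,1}}|Q|\,|W(y)\vecv|.
\]
Take $\vecv=W^{-1}(y)\vece_i$ and sum over $i$. This gives
\[
|Q|^{\frac\alpha n-1}\|VW^{-1}(y)\|_{L^q(Q,\mu)}\lesssim d\,B[W]_{\A_{1,1}}
\]
for almost every $y\in Q$. Applied to the cubes $2^jQ$, $j\geq0$, this bounds $\tau_Q$ almost everywhere on $\rn$.
\end{proof}

\subsection*{One-weight norm inequalities}
We now estimate $\kappa$ when $V=W$ and $\mu$ is Lebesgue measure.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix a cube $Q$. Let $Y_0=Q$, and let $Y_j=2^jQ\setminus2^{j-1}Q$ for $j\geq1$. If we apply Lemma~\ref{lem:RD} $j$ times with $A=W^{-1}(y)$, we get, for almost every $y\in Y_j$,
\[
\tau_Q(y)\lesssim(1-\varepsilon)^{\frac jq}|2^jQ|^{-\frac1q-\frac1{p'}}\bigg(\int_{2^jQ}|W(x)W^{-1}(y)|_\op^q\,dx\bigg)^{\frac1q}.
\]
Hence $\|\tau_Q\|_{L^{p'}(Y_j)}\lesssim(1-\varepsilon)^{j/q}[W]'_{\A_{p,q}}$. We take the $\ell^{p'}$ norm in $j$ and use~\eqref{eq:order}:
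\[
\kappa\lesssim\varepsilon^{-\frac1{p'}}[W]'_{\A_{p,q}}\lesssim[W]_{\A_{p,q}}^{1+\frac q{p'}}=[W]_{\A_{p,q}}^{(1-\frac\alpha n)q}.
\]
The dimension $d$ enters only through~\eqref{eq:order}.

It remains to check that $T_\alpha F$ is defined. Let $Q$ be the unit cube. Then $A\mapsto\|WA\|_{L^q(Q)}$ is a norm on $\R^{d\times m}$, so
\[
(1+|y|)^{\alpha-n}|F(y)|_\op\leq C(W)\,\tau_Q(y)|W(y)F(y)|_\op.
\]
The right-hand side is integrable. Thus $I_\alpha(|F|_\op)<\infty$ almost everywhere, and~\eqref{eq:one} follows from Theorem~\ref{thm:two}.
\end{proof}

All of our claims about sharp exponents come from the following computation with power weights.

\begin{lemma}\label{lem:example}
Let $\alpha,p,q$ be as in Theorem~\ref{thm:one}. Let $\Phi$ and $\varphi$ be continuous vector-valued functions with $\Phi(0)\neq0$ and $|\varphi(x)|\lesssim(1+|x|)^{-n-\alpha}$. Suppose that $b\geq0$ and that
\[
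\bigg\|w\sum_{j=1}^N\Phi(2^j\cdot)\bigg\|_{L^q}\leq C[w]_{\A_{p,q}}^b\bigg\|w\sum_{j=1}^N2^{j\alpha}\varphi(2^j\cdot)\bigg\|_{L^p}
\]
for all $N$ and all scalar weights $w\in\A_{p,q}$. Then $b\geq(1-\frac\alpha n)q$.
\end{lemma}

\begin{proof}
For $N>q/n$, let $w(x)=|x|^{\frac1N-\frac nq}$. The average of $w^q$ on any cube is at most $CN$ times its infimum there, so $[w]_{\A_{p,q}}\lesssim N^{1/q}$. By continuity, there is $c>0$ such that the sum on the left has length at least $\frac N2|\Phi(0)|$ for $|x|\leq c2^{-N}$. Hence the left-hand side is $\gtrsim N^{1+1/q}$.

The sum on the right is bounded by a constant times $\min\{2^{N\alpha},|x|^{-\alpha},|x|^{-n-\alpha}\}$. We have $w(x)\leq\max\{1,|x|^{-n/q}\}$ and $(\alpha+\frac nq)p=n$, so the norm on the right is $\lesssim N^{1/p}$. Thus $N^{1-\alpha/n}\lesssim N^{b/q}$, and we let $N\to\infty$.
\end{proof}

\begin{prop}\label{prop:sharp}
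Let $\alpha,p,q$ be as in Theorem~\ref{thm:one}, let $T_\alpha=I_\alpha$, and let $\X$ be an invariant subspace.
\begin{enumerate}
\item If $\X$ contains a nonzero Schwartz function, then the exponent in~\eqref{eq:one} cannot be lowered.
\item If $\X$ is not canceling and $q<p'$, then~\eqref{eq:one} is false.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider scalar weights. For (1), translate the given function $\varphi$ so that $\Phi=I_\alpha\varphi$ does not vanish at $0$, and apply Lemma~\ref{lem:example}.

For (2), suppose that $\veca\delta_0\in\X$ with $\veca\neq0$. By translation invariance, $\veca\cdot\psi=0$ identically for all $\psi\in\X^\perp$. Hence $\veca f\in\X$ for every scalar $f\in\Ss'$, and~\eqref{eq:one} would hold for all scalar functions. If $p=1$, this is false for $w=1$. If $p>1$, it contradicts the sharpness of the exponent $(1-\frac\alpha n)\max\{p',q\}$ proved in~\cite{LMPT}.
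\end{proof}

\begin{remark}
The weight mixes $d$ fields, each of which satisfies the constraint. It cannot be allowed to mix the components of one field. Indeed, if~\eqref{eq:one} held at $p=1$ with the constant weights $\operatorname{diag}(1,\varepsilon,\dots,\varepsilon)$ acting on the vector $\nabla f$, we would get $\|I_\alpha\partial_1f\|_{L^q}\lesssim\|\partial_1f\|_{L^1}$. This is false, since $\partial_1f$ can approximate a difference of two point masses.
\end{remark}

\section{Matrix-weighted Sobolev inequalities}
\label{section:sobolev}

\subsection*{Canceling operators and the fractional gradient}
For $0<\alpha<1$ and $f\in C_c^\infty(\rn)$, the fractional gradient $\nabla^\alpha f$ is a constant multiple of $\nabla I_{1-\alpha}f$. It is smooth and curl free, and $|\nabla^\alpha f(x)|\lesssim(1+|x|)^{-n-\alpha}$. By~\cite[Proposition~15.8]{Ponce},
\begin{equation}\label{eq:rep}
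f(x)=c(n,\alpha)\int_\rn\frac{x-y}{|x-y|^{n-\alpha+1}}\cdot\nabla^\alpha f(y)\,dy.
\end{equation}
As in~\cite{CLM}, $D^\alpha\vecf$ is the matrix whose rows are the $\nabla^\alpha f_i$.

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
For (1), we follow~\cite{VS} and define the homogeneous polynomial
\[
\mathbb L(\xi)\coloneqq\det\big(\bA(\xi)^*\bA(\xi)\big)\Big(\operatorname{Id}-\bA(\xi)\big(\bA(\xi)^*\bA(\xi)\big)^{-1}\bA(\xi)^*\Big).
\]
For $\xi\neq0$, the kernel of $\mathbb L(\xi)$ is $\bA(\xi)\R^l$. Hence $\X=\ker\mathbb L(D)$ is canceling, and $F=\bA(D)U$ belongs to $\X^d$. Each row of $\partial^\beta U$ is obtained from the same row of $F$ by a constant multiple of the Fourier multiplier $\xi^\beta(\bA(\xi)^*\bA(\xi))^{-1}\bA(\xi)^*$. This multiplier is smooth away from $0$ and homogeneous of degree $-1>-n$. Its kernel is therefore smooth away from $0$ and homogeneous of degree $1-n$; see, for example,~\cite{BVS}. The entries of the kernel satisfy~\eqref{eq:kernel} with $\alpha=\gamma=1$. Thus each column of $\partial^\beta U$ is a sum of $m$ columns of matrices of the form $T_1F$, and the inequality follows from Theorem~\ref{thm:one}.

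For (2), we argue in the same way, using~\eqref{eq:rep} and the space of curl-free fields.

For sharpness, let $d=1$. In (1), take $U=\sum_{j=1}^N2^{-j(k-1)}\phi(2^j\cdot)$, where $\phi\in C_c^\infty$ and $\partial^\beta\phi(0)\neq0$. In (2), take $f=\sum_{j=1}^N\phi(2^j\cdot)$, where $\phi(0)\neq0$. Then apply Lemma~\ref{lem:example} with $(\Phi,\varphi)$ equal to $(\partial^\beta\phi,\bA(D)\phi)$ or $(\phi,\nabla^\alpha\phi)$.
\end{proof}

\begin{remark}
If we use Theorem~\ref{thm:two} instead, the same proof gives two-weight versions of these inequalities for $1\leq p<q<\infty$. With the Biot--Savart law and the space of divergence-free fields, it also gives the weighted Bourgain--Brezis inequality
\[
\|WU\|_{L^{3/2}(\R^3)}\leq C[W]_{\A_{1,3/2}}\|W\curl U\|_{L^1(\R^3)}
\]
for $U\in C_c^\infty(\R^3,\R^{d\times3})$ with divergence-free rows. Here $C$ is an absolute constant.
\end{remark}

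\subsection*{The Meyers--Ziemer inequality}
The scalar inequality is proved with the coarea formula and a covering of each level set; see~\cite{MZ,MPW}. We apply that argument to the distance from $\vecf$ to a constant, in a norm chosen by a stopping time. A stopping time and a distance function are also used to prove~\eqref{eq:YYZ2} in~\cite{YYZ}. Since our measure is arbitrary, we need the stopping cubes to be small in $(n-1)$-dimensional content, and not only in volume.

We say that a set $Z$ is \emph{thin} in a cube $Q$ if $Z\cap Q$ is a finite, possibly empty, union of cubes $P$ with
\[
\sum_P\ell(P)^{n-1}\leq n^{-1}2^{-n-4}\ell(Q)^{n-1}.
\]

\begin{lemma}\label{lem:paths}
Let $Z$ be thin in $Q$.
\begin{enumerate}
\item Let $\|\cdot\|$ be a norm on $\R^d$, let $\vecf\in C^1(\rn,\R^d)$, and let $h$ be a Borel function with $\|\partial_i\vecf\|\leq h$ on $Q$ for all $i$. Then there exists $\vecc\in\vecf(Q)$ such that
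\[
\|\vecf(x)-\vecc\|\leq8n\,\ell(Q)^{1-n}\int_{Q\setminus Z}h\,dy
\]
on a subset of $Q$ of measure at least $\frac34|Q|$.
\item If $g$ is continuous and $2^{-n-1}|Q|\leq|Q\cap\{g>t\}|\leq\frac12|Q|$, then
\[
\ell(Q)^{n-1}\leq C(n)\,\Hh^{n-1}\big(\{g=t\}\cap Q\setminus Z\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x$ and $y$ independently and uniformly in $Q$, and let
\[
\Gamma_i=Q\cap\{(y_1,\dots,y_{i-1},r,x_{i+1},\dots,x_n):r\in\R\},\qquad1\leq i\leq n.
\]
The union $\Gamma$ of these segments contains a path from $x$ to $y$. Each $\Gamma_i$ is uniformly distributed among the segments that cross $Q$ in the direction $\vece_i$. By projecting along $\vece_i$, we see that $\Gamma$ meets $Z$ with probability at most $2^{-n-4}$. In the same way, it meets a $\sigma$-compact set $G$ with probability at most $n\,\ell(Q)^{1-n}\Hh^{n-1}(G)$.

(1) If $\Gamma$ misses $Z$, then $\|\vecf(x)-\vecf(y)\|\leq\sum_i\int_{\Gamma_i}h\one_{Q\setminus Z}\,d\Hh^1$. The expected value of this sum is $n\,\ell(Q)^{1-n}\int_{Q\setminus Z}h$. By Chebyshev's inequality, the stated bound holds for $\|\vecf(x)-\vecf(y)\|$ with probability at least $1-\frac18-2^{-n-4}>\frac34$. By Fubini's theorem, we can take $\vecc=\vecf(y)$ for some $y$.

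(2) With probability at least $2^{-n-2}$ we have $g(x)>t\geq g(y)$, and then $\Gamma$ meets $\{g=t\}$. Hence $\Gamma$ meets $\{g=t\}\cap Q\setminus Z$ with probability at least $2^{-n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MZ}]
In this proof, implicit constants depend only on $n$. As in Section~\ref{section:FS}, we may assume that $V\in L^1(\mu)$ and that the right-hand side is finite. Fix a cube $Q_0\supset\supp\vecf$ with $|\supp\vecf|<\frac12|Q_0|$. Fix $\varepsilon>0$ and $N\geq1$. We work with the dyadic subcubes of $Q_0$ of generations $0,\dots,N$, and we call those of generation $N$ terminal. For each of these cubes $Q$, define a norm on $\R^d$ by
\[
\|\vecv\|_Q\coloneqq\varepsilon|\vecv|+\max_{Q\subset P\subset Q_0}\ell(P)^{1-n}\int_P|V\vecv|\,d\mu,
\]
where $P$ is dyadic. These norms increase as $Q$ shrinks. Let $h=\varepsilon|D\vecf|_\op+\M^{V,\mu}_{1,1}(D\vecf)$. Then $\|D\vecf(y)\xi\|_Q\leq h(y)$ for all $y\in Q$ and all unit vectors $\xi$. Define the measures
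\[
d\sigma_Q(x)\coloneqq\sup_{\|\vecv\|_Q\leq1}|V(x)\vecv|\,d\mu(x).
\]
By Auerbach's lemma there is a basis $\vecb_1,\dots,\vecb_d$ with $\|\vecb_i\|_Q=1$ in which the coordinates of any $\vecv$ are bounded by $\|\vecv\|_Q$. Hence
\begin{equation}\label{eq:auerbach}
\sigma_Q(Q)\leq\sum_{i=1}^d\int_Q|V\vecb_i|\,d\mu\leq d\,\ell(Q)^{n-1}.
\end{equation}

We first construct the stopping cubes. Let $\Lambda=n2^{2n+3}d$. If $S$ is not terminal, let $\ch(S)$ be the family of maximal dyadic cubes $R\subsetneq S$ that are terminal or satisfy $\sigma_S(R)>\Lambda\ell(R)^{n-1}$. These cubes partition $S$. If $S$ is terminal, let $\ch(S)=\emptyset$. Let $\mathcal T$ be the smallest family that contains $Q_0$ and contains $\ch(S)$ whenever it contains $S$. For $S\in\mathcal T$, let $Z_S$ be the union of the nonterminal cubes in $\ch(S)$, and let
\[
b_S\coloneqq\int_{S\setminus Z_S}h\,dy,\qquad\lambda_S\coloneqq8n\,\ell(S)^{1-n}b_S.
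\]
A point belongs to $S\setminus Z_S$ only if $S$ is one of the two smallest cubes of $\mathcal T$ that contain it. Thus
\begin{equation}\label{eq:overlap}
\sum_{S\in\mathcal T}b_S\leq2\int_\rn h\,dy.
\end{equation}

By~\eqref{eq:auerbach}, the cubes $P$ that make up $Z_S$ satisfy
\begin{equation}\label{eq:content}
\sum_P\ell(P)^{n-1}\leq\frac d\Lambda\,\ell(S)^{n-1}.
\end{equation}
In particular, $Z_S$ is thin in $S$. By Lemma~\ref{lem:paths}(1), there exists $\vecc_S\in\vecf(S)$ such that
\begin{equation}\label{eq:anchor}
|\{x\in S:\|\vecf(x)-\vecc_S\|_S\leq\lambda_S\}|\geq\tfrac34|S|.
\end{equation}

Now fix a nonterminal $S\in\mathcal T$. We claim that
\begin{equation}\label{eq:claim}
\sum_{R\in\ch(S)}\int_R|V(\vecc_R-\vecc_S)|\,d\mu\lesssim d\bigg(b_S+\sum_{R\in\ch(S)}b_R\bigg).
\end{equation}
Let $\mathcal C$ be the family of dyadic cubes $Q\subset S$ that contain a cube of $\ch(S)$. Each $Q\in\mathcal C$ is a union of cubes of $\ch(S)$. By maximality and~\eqref{eq:auerbach}, the inequality $\sigma_S(P)\leq\Lambda\ell(P)^{n-1}$ holds when $P$ is either $Q$ or its dyadic parent. Hence
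\begin{equation}\label{eq:frostman}
\sigma_S(Q)\leq2^{n-1}\Lambda\,\ell(Q)^{n-1},\qquad Q\in\mathcal C.
\end{equation}
It follows that the nonterminal cubes $R\in\ch(S)$ inside $Q$ satisfy $\sum_R\ell(R)^{n-1}\leq2^{n-1}\ell(Q)^{n-1}$. If we apply~\eqref{eq:content} to each such $R$ and use the value of $\Lambda$, we find that the set
\[
Z\coloneqq\bigcup_{R\in\ch(S)}Z_R
\]
is thin in every $Q\in\mathcal C$.

Let $g=\|\vecf-\vecc_S\|_S$. This function is Lipschitz, and $|\nabla g|\leq h$ almost everywhere on $S$. For $R\in\ch(S)$, let $t_R=\|\vecc_R-\vecc_S\|_S-\lambda_R$. Suppose that $\lambda_S<t<t_R$. By~\eqref{eq:anchor} and the inequality $\|\cdot\|_S\leq\|\cdot\|_R$, the set $\{g>t\}$ has density at least $\frac34$ in $R$ and at most $\frac14$ in $S$. Let $Q$ be the smallest dyadic ancestor of $R$ in which its density is at most $\frac12$. Then $Q\in\mathcal C$, and the density in $Q$ is greater than $2^{-n-1}$. By~\eqref{eq:frostman} and Lemma~\ref{lem:paths}(2),
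\[
\sigma_S(Q)\lesssim d\,\Hh^{n-1}\big(\{g=t\}\cap Q\setminus Z\big).
\]
For fixed $t>\lambda_S$, we sum over the maximal cubes $Q$ obtained in this way and get
\[
\sum_{R\in\ch(S):\,t_R>t}\sigma_S(R)\lesssim d\,\Hh^{n-1}\big(\{g=t\}\cap S\setminus Z\big).
\]
We integrate over $t>\lambda_S$ and use the coarea formula:
\[
\sum_{R\in\ch(S)}\sigma_S(R)(t_R-\lambda_S)_+\lesssim d\int_{S\setminus Z}h\,dy=d\sum_{R\in\ch(S)}b_R.
\]
By the definitions of $\sigma_S$ and $t_R$,
\[
\int_R|V(\vecc_R-\vecc_S)|\,d\mu\leq\sigma_S(R)\big((t_R-\lambda_S)_++\lambda_R+\lambda_S\big).
\]
Since $\sigma_S(R)\lambda_R\lesssim d\,b_R$ by~\eqref{eq:frostman} and $\sigma_S(S)\lambda_S\lesssim d\,b_S$ by~\eqref{eq:auerbach}, this proves~\eqref{eq:claim}.

We now sum over $S$. Since $\vecf$ vanishes on more than half of $Q_0$, \eqref{eq:anchor} gives $\|\vecc_{Q_0}\|_{Q_0}\leq\lambda_{Q_0}$. Hence $\int_{Q_0}|V\vecc_{Q_0}|\,d\mu\leq8n\,b_{Q_0}$. Every terminal cube $R$ belongs to $\mathcal T$; let $\vecf_N=\sum_R\vecc_R\one_R$, where the sum is over these cubes. By telescoping, \eqref{eq:claim} and~\eqref{eq:overlap},
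\[
\int_\rn|V\vecf_N|\,d\mu\lesssim d\int_\rn h\,dy.
\]
Since $\vecc_R\in\vecf(R)$, we have $\vecf_N\to\vecf$ uniformly. Let $N\to\infty$ and then $\varepsilon\to0$ to get the desired inequality.

\smallskip

To prove the lower bound, it suffices to consider $d=2^{Nn}$ with $N$ large, since the best constant is nondecreasing in $d$. Let $\mu$ be Lebesgue measure on $[0,1)^n$. Divide this cube into $d$ cubes $R$ with side length $2^{-N}$ and centers $z_R$, and index the standard basis of $\R^d$ by them. For $x\in R$, let $V(x)$ be the orthogonal projection onto the span of $\vece_R$. Choose $\phi\in C_c^\infty(\{|y|<1\})$ such that $\phi(y)=1$ for $|y|\leq\sqrt n\,2^{-N}$ and $|\nabla\phi(y)|\lesssim(N|y|)^{-1}$. Let $\vecf=\sum_R\phi(\cdot-z_R)\vece_R$. Then $\int|V\vecf|\,d\mu=1$. On the other hand, for $x\in R$,
\[
|V(x)D\vecf(y)|_\op=|\nabla\phi(y-z_R)|\lesssim\frac1{N|x-y|}.
\]
Since $n\geq2$, it follows that $\M^{V,\mu}_{1,1}(D\vecf)\lesssim1/N$. This function vanishes outside $[-1,2]^n$, so the best constant is $\gtrsim N\gtrsim\log d$.
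\end{proof}

We conclude with the dual form of Theorem~\ref{thm:MZ}. Following~\cite{NPTV}, let $\langle\!\langle\vecg\rangle\!\rangle_Q$ be the convex body consisting of the averages $\frac1{|Q|}\int_Q\phi\,\vecg\,dx$ with $|\phi|\leq1$. By the results of~\cite{CLM}, the columns of the Newtonian solution of $\Div G=\vecg$ lie in a sparse Minkowski sum of the bodies $|Q|^{1/n}\langle\!\langle\vecg\rangle\!\rangle_Q$. There is another solution for which no sum is needed.

\begin{cor}\label{cor:div}
Let $n\geq2$ and $\vecg\in L_c^\infty(\rn,\R^d)$. There exist $G_1,\dots,G_n\in L^\infty(\rn,\R^d)$ such that $\sum_j\partial_jG_j=\vecg$ in the sense of distributions and, for each $j$ and almost every $y$,
\[
G_j(y)\in C(n)\,d\;\overline{\operatorname{conv}}\bigcup_{Q\ni y}|Q|^{\frac1n}\langle\!\langle\vecg\rangle\!\rangle_Q.
\]
\end{cor}

\begin{proof}
The support function of this convex hull is
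\[
h_y(\vecv)=\sup_{Q\ni y}|Q|^{\frac1n-1}\int_Q|\vecg(x)\cdot\vecv|\,dx\leq C(\vecg)|\vecv|.
\]
For $H=(H_1,\dots,H_n)\in L^1(\rn,\R^{d\times n})$, let $P(H)=C(n)d\sum_j\int h_y(H_j(y))\,dy$. This is a continuous seminorm on $L^1$. By Theorem~\ref{thm:MZ} with $V=\vece_1\vecg^*$ and Lebesgue measure, the linear functional $D\vecf\mapsto-\int\vecg\cdot\vecf\,dx$, defined for $\vecf\in C_c^\infty$, is dominated by $P$. By the Hahn--Banach theorem it has an extension to $L^1$ that is dominated by $P$. This extension is represented by bounded functions $G_j$ with $\sum_j\partial_jG_j=\vecg$. Test it on functions $H$ whose only nonzero column is $H_j=\one_E\vecv$. We get $G_j(y)\cdot\vecv\leq C(n)d\,h_y(\vecv)$ for almost every $y$ and all $\vecv\in\mathbb Q^d$, which is the desired inclusion.
\end{proof}

\end{document}
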